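\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage{enumitem}
\usepackage{hyperref}

\setlist[enumerate,1]{label=(\arabic*),leftmargin=2.4em,itemsep=0.25em,topsep=0.35em}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\cov}{cov}
\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\re}{Re}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
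\newcommand{\cU}{\mathcal U}
\newcommand{\sH}{\mathscr H}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[The critical rate of decay]{The critical rate of decay of positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $n\ge3$ and let $K\ge0$ be continuous. We prove that the bound
$R_g\ge K(r)$ at infinity forces a complete open $n$-manifold of
nonnegative scalar curvature to carry a complete metric of uniformly
positive scalar curvature if and only if
$$u''+\frac{n}{4(n-1)}Ku=0$$
is oscillatory. This is the optimal form of a theorem of Wang and Zhu,
which established the second half of Gromov's critical rate of decay
conjecture. We then show that the first half fails at the critical
constant, so that the conjecture is false in every dimension $n\ge4$.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

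The topology of an open manifold can force every complete metric of
positive scalar curvature to have curvature that decays at infinity. Two
questions arise: which rates of decay are slow enough to be removed
altogether, and which rates can always be achieved?

For a complete connected noncompact manifold $(M,g)$ and $o\in M$, put
$$
 \mathcal C_\infty(g)=\liminf_{d_g(o,x)\to\infty}d_g(o,x)^2R_g(x).
$$
Gromov's critical rate of decay conjecture \cite[Section 3.6.1]{Gromov}
says that a single constant $c_n$ answers both questions. In the form
given in \cite{WZ1}, it makes two assertions about an open orientable
$n$-manifold $M$ with a complete metric of positive scalar curvature.
\begin{enumerate}
\item[(G1)] For each $c<c_n$, some complete metric on $M$ has $R_g>0$ and
$\mathcal C_\infty(g)>c$.
\item[(G2)] If some complete metric on $M$ has $R_g>0$ and
$\mathcal C_\infty(g)>c_n$, then $M$ has a complete metric of uniformly
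positive scalar curvature.
\end{enumerate}
Wang and Zhu \cite{WZ2} proved (G2) with $c_n=(n-1)/n$. Our first theorem
determines all the radial lower bounds for which their conclusion holds.
Call a continuous function $K:[0,\infty)\to[0,\infty)$ {\it oscillatory}
if the solutions of
\begin{equation}\label{eq:ode}
 u''+\frac{n}{4(n-1)}Ku=0
\end{equation}
have arbitrarily large zeros.

\begin{theorem}\label{thm:osc}
Let $n\ge3$. A continuous function $K\ge0$ is oscillatory if and only if
it has the following property. Whenever $(M^n,g)$ is complete, connected
and noncompact, $r:M\to[0,\infty)$ is proper and $1$-Lipschitz, and
$$
 R_g\ge0\quad\text{on }M,\qquad R_g\ge K(r)\quad\text{outside a compact set},
$$
the manifold $M$ has a complete smooth metric with scalar curvature at
least one.
\end{theorem}

The theorem of Wang and Zhu is the case where $K=Cr^{-2}$ for large $r$,
with $C>(n-1)/n$. At the threshold, the function
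$\frac{n-1}{n}r^{-2}(1+\gamma\log^{-2}r)$ is oscillatory exactly when
$\gamma>1$. By Hille's criterion \cite{Hille} it also suffices that
$\liminf_{r\to\infty}r\int_r^\infty K>(n-1)/n$, which allows the scalar
curvature to vanish on infinitely many annuli.

Our main theorem concerns (G1). Let $E$ be the total space of the complex
line bundle of degree one over $T^2$.

\begin{theorem}\label{thm:main}
Let $n\ge4$ and $M_n=E\times T^{n-4}$. For every $c<1/2$, the manifold
$M_n$ has a complete metric with $R_g>0$ and $\mathcal C_\infty(g)>c$.
There is $\varepsilon_n>0$ such that every complete metric $g$ on $M_n$
satisfies
$$
 \mathcal C_\infty(g)\le\frac{n-1}{n}-\varepsilon_n .
$$
\end{theorem}

Together with the recent classification of three-manifolds by You and
Zhang \cite{YZ}, this decides the conjecture in all dimensions.

\begin{corollary}\label{cor:conj}
For $n=3$, both {\rm(G1)} and {\rm(G2)} hold with $c_3=2/3$. For $n\ge4$,
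no constant $c_n$ satisfies both.
\end{corollary}

The number $\varepsilon_n$ comes from a limiting argument and is not
explicit. We do not determine the supremum of $\mathcal C_\infty$ on $M_n$,
nor whether (G1) alone holds with some smaller positive constant.

\subsection{The conjecture and earlier results}

Balacheff, Gil Moreno de Mora Sard\`a and Sabourau \cite{BGM} obtained (G2)
in dimension three with a non-optimal constant. Chen \cite{Chen} lowered
the constant to $2/3$ and proposed the value $(n-1)/n$ in general. No
smaller value is possible in (G2). Indeed, Chen's construction gives
$\R^2\times T^{n-2}$ a complete metric with $R_g>0$ and
$\mathcal C_\infty(g)=(n-1)/n$, whereas this manifold has no complete
metric of uniformly positive scalar curvature \cite[p.~648]{GromovMetric}.
Wang and Zhu proved (G2) for $4\le n\le7$ with $\mu$-bubbles \cite{WZ1},
and then for all $n\ge3$ with entire graphs \cite{WZ2}. Assertion (G1) is
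recorded as open in \cite{WZ1}.

The end of $M_n$ has a Heisenberg nilmanifold, times a torus, as its cross
section. Lott \cite[Theorem~2]{Lott} showed that such ends carry positive
scalar curvature, and our metrics on $M_n$ are of the same doubly warped
type as his. The new assertion in Theorem~\ref{thm:main} is the upper
bound. It involves no symmetry assumption and no bound on the geometry.

\subsection{Outline of the proof}

Theorem~\ref{thm:osc} uses the graph construction and the estimates of
\cite{WZ2}. Our contribution there is to take the prescribed mean curvature
from the Pr\"ufer angle of \eqref{eq:ode}.

For Theorem~\ref{thm:main}, suppose that $\mathcal C_\infty$ is very close
to $(n-1)/n$. After a conformal change, the Lichnerowicz formula shows that
slowly growing solutions of a Dirac equation are almost parallel at all
large scales. We let the error tend to zero. The manifolds need not
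converge, but the Hilbert spaces of twisted spinors have an ultralimit, and
the part of it carried by an almost parallel spinor splits like the
spinors on a cylinder. On an indecomposable piece, every low-energy
representation of the fundamental group has a momentum in a vector space
of dimension at most $n-1$. Consequently, the low-energy representations
at scale $r$ occupy a proportion at least about $r^{-(n-1)}$ of the
parameter space. If the piece detects all the characters, the Heisenberg
relation makes this proportion at most about $r^{-n}$. Hence every piece
lifts to a nontrivial double cover, and so contributes evenly to a
mod $2$ index. The total index is odd, which is a contradiction.

Several known ideas enter. The overall scheme follows the arguments of
Milnor \cite{Milnor} and Cheeger and Gromoll \cite{CG} for nonnegative
Ricci curvature, with an induction on scales in the spirit of Kapovitch
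and Wilking \cite{KW}. Dirac operators with a radial potential were
applied to scalar curvature by Cecchini and Zeidler \cite{Zeidler,CZ}.
Proposition~\ref{prop:gap} is modelled on the boundary eigenvalue estimate
of Hijazi, Montiel and Zhang \cite{HMZ}. Boundary Dirac estimates with flat
twists are also used in \cite{YZ}.

\subsection*{Organization of the paper}

Section~\ref{sec:graphs} proves Theorem~\ref{thm:osc} and is independent of
what follows. Section~\ref{sec:dirac} studies the Dirac equation on an
almost critical end, and Section~\ref{sec:limit} constructs and splits the
limit. Section~\ref{sec:momenta} introduces momenta, which
Section~\ref{sec:growth} plays against the Heisenberg relation.
Section~\ref{sec:index} localizes the index. Theorem~\ref{thm:main} and
Corollary~\ref{cor:conj} are proved in Section~\ref{sec:proof}. Throughout,
$\beta=n-1$.

\section{Entire graphs and the oscillation criterion}\label{sec:graphs}

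We first make the hypotheses smooth and strict.

\begin{lemma}\label{lem:prepare}
Let $M,g,r$ be as in Theorem~\ref{thm:osc}, with $K$ oscillatory. After a
conformal change of $g$, there are a smooth proper function $s\ge0$ with
$|ds|<1$ and a smooth oscillatory function $K_1\ge0$ with $R_g>K_1(s)$ on
$M$.
\end{lemma}

\begin{proof}
By Sturm theory, $K$ is oscillatory if and only if there are disjoint
compact intervals $I_k\to\infty$ and functions $\chi_k\in C_c^\infty(I_k)$
with $4\beta\int\chi_k'^2<n\int K\chi_k^2$. Hence there is a smooth
oscillatory $K_1\ge0$ with $K_1(r)<R_g$ on $r^{-1}(\supp K_1)$. The shells
on which $K_1(r)>0$ divide $\{R_g=0\}$ into compact pieces with disjoint,
locally finite neighborhoods. In the $k$th neighborhood choose a compactly
supported $w_k\ge0$ with $\Delta w_k<0$ on the piece. Multiply $g$ by
$1+w_0+\sum_{k\ge1}a_kw_k$, where the $a_k>0$ are small and then $w_0>0$ is
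small in the fine $C^2$ topology. Now $R_g>K_1(r)$ everywhere, and the
local Lipschitz constant of $r$ is less than one. Mollifying $r$ with a
partition of unity gives $s$.
\end{proof}

Let $\mathscr P$ be the set of increasing diffeomorphisms $\psi$ of $\R$
with $\psi(0)=0$, $\psi'\le1$, $|(\log\psi')'|\le1$ and
$(\log\psi')''\ge-1$. For $\psi\in\mathscr P$ and a smooth function $f$,
put $W=\sqrt{1+|df|^2}$ and
$$
 V=\frac{\nabla f}{W},\qquad H_f=\Div V+\frac{\psi'(f)}W,\qquad
 \theta=\psi(f)+\log W,\qquad \widetilde g=e^{-2\theta/\beta}(g+df^2).
$$
We use three results of Wang and Zhu, with their horizontal weight equal to
zero.

\begin{proposition}[{\cite[Proposition 3.2 and Lemmas 4.1, 4.3, 6.2]{WZ2}}]
\label{prop:WZ}\leavevmode
\begin{enumerate}
\item Suppose that $H_f=b(x,f(x))$ on a relatively compact open set $U$,
and that $b_t/\psi'\ge q_0>0$ and $|b|+|d_xb|\le q_1b_t/\psi'$ along the
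graph. Then $\psi'(f)W$ is bounded on each compact subset of $U$ by a
constant that depends on $q_0,q_1$ but not on $\psi$, $f$ or $b$.
\item For every $f$,
$$
 e^{-2\theta/\beta}R_{\widetilde g}\ge R_g+2V(H_f)
 +\frac{n^2-W^{-2}}{n\beta}H_f^2-\frac{2\psi'}{nW}H_f-\frac\beta n\psi'^2 .
$$
\item For each continuous $\varepsilon_*:\R\to(0,1]$, some
$\psi\in\mathscr P$ satisfies
$\max\{\psi',|(\log\psi')'|\}\le\varepsilon_*(\psi)$.
\end{enumerate}
\end{proposition}

Part (2) combines their Lemma 4.1 with the first inequality of their
Lemma 4.3. Neither proof uses the equation satisfied by $f$.

\begin{proof}[Proof of Theorem \ref{thm:osc}]
Suppose that $K$ is oscillatory, and take $g,s,K_1$ from
Lemma~\ref{lem:prepare}. Put $\delta=(1-|ds|)\min\{R_g,1\}>0$. For an
increasing diffeomorphism $\Theta$ of $\R$, define $\vartheta(s,y)$ by
$$
 2\vartheta_s=-K_1(s)\cos^2\vartheta-\frac n\beta\sin^2\vartheta,
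 \qquad \vartheta(0,y)=\Theta(y).
$$
Then $\vartheta(s,\cdot)$ is an increasing diffeomorphism of $\R$, and
$\tan\vartheta=\frac{2\beta}{n}u'/u$ for a solution $u$ of \eqref{eq:ode}
with coefficient $K_1$. Oscillation means that $\vartheta\to-\infty$ as
$s\to\infty$. Therefore both projections of
$$
 \mathscr S=\{(x,y)\in M\times\R:|\vartheta(s(x),y)|\le\pi/2\}
$$
are proper, and $y\to+\infty$ at infinity in $\mathscr S$. We choose
$\Theta$ to grow so slowly that $e^{2y/\beta}\delta(x)\ge2$ on $\mathscr S$.

Consider the equation
\begin{equation}\label{eq:pde}
 H_f=b(x,f),\qquad b(x,t)=\tan\vartheta(s(x),\psi(t)),
 \qquad |\vartheta(s,\psi(f))|<\pi/2 .
\end{equation}
Here $b_t/\psi'=\vartheta_y(1+b^2)$ and
$2|d_xb|=|ds|(K_1+\frac n\beta b^2)$. Thus Proposition~\ref{prop:WZ}(1)
applies over each compact set with constants independent of $\psi$. By
properness there is a continuous function $C(y)\ge1$, independent of
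$\psi$, such that every entire solution satisfies
$\psi'(f)W\le C(\psi(f))$. Choose $\varepsilon_*$ so that, on $\mathscr S$,
$$
 \varepsilon_*(y)<\min\{\vartheta_y,\delta/4\},\qquad
 e^{y}\varepsilon_*(y)^{\beta-1}C(y)\le1,
$$
and take $\psi$ from Proposition~\ref{prop:WZ}(3).

We solve \eqref{eq:pde} by the scheme of \cite[Section 5]{WZ2}. The
inequality $b_t>|\psi''|$ gives the comparison principle and, on a closed
manifold, the invertibility of the linearized operator. Given a smooth
$0\le\zeta\le1$, define $f_\pm$ by
$\vartheta(s,\psi(f_\pm))=\pm(\pi/2-\gamma\zeta)$. On compact sets these
functions stay bounded in $C^2$ as $\gamma\to0$, while
$\pm b(x,f_\pm)\ge\cot\gamma$ where $\zeta>0$. They are therefore strict
barriers for small $\gamma$.

Extend $g$ and $s\ge0$ from a large compact domain to a closed manifold.
Define $f_0$ by $\vartheta(s,\psi(f_0))=0$, and consider
$H_f=b+(1-\lambda)H_{f_0}$ for $0\le\lambda\le1$. The barriers with
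$\zeta=1$ keep $|\vartheta|$ away from $\pi/2$.
Proposition~\ref{prop:WZ}(1) then bounds the gradient, and elliptic
regularity bounds all derivatives. The method of continuity gives a
solution at $\lambda=1$. On a fixed smooth domain of $M$, use the barriers
with $\zeta$ vanishing exactly on the boundary. They give interior bounds
independent of the closed manifold. An exhaustion now produces an entire
solution $f$.

We have $b_tV(f)\ge0$ and $|V|=\sqrt{1-W^{-2}}\le1-n^{-2}W^{-2}$. Hence
Proposition~\ref{prop:WZ}(2) yields
$$
 e^{-2\theta/\beta}R_{\widetilde g}
 \ge(1-|ds|)(R_g+b^2)-2\psi'(1+b^2)\ge\delta/2 .
$$
Since $\theta\ge\psi(f)$, it follows that $R_{\widetilde g}\ge1$. The
function $y=\psi(f)$ is proper, and
$|dy|_{\widetilde g}^\beta\le e^y\psi'^{\,\beta-1}C(y)\le1$. Thus
$\widetilde g$ is complete.

Conversely, suppose that $K$ is not oscillatory. Then \eqref{eq:ode} has
two independent positive solutions on a half-line $[t_0,\infty)$. Their
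geometric mean satisfies $u''+\frac n{4\beta}Ku<0$, and so does a smooth
approximation $u$. For a flat metric $g_T$ on $T^{n-1}$, the metric
$dt^2+u^{4/n}g_T$ has scalar curvature $-\frac{4\beta}nu''/u>K(t)$. Fill in
its boundary with the product of a spherical cap and a flat $T^{n-2}$. If
the filled circle is short, the cap can be chosen with larger boundary mean
curvature than $\{t=t_0\}$. The corner can then be smoothed with positive
scalar curvature \cite{BH}. We obtain a complete metric on
$\R^2\times T^{n-2}$ that satisfies the hypotheses with
$r=\max\{t,t_0+1\}$. This manifold has no complete metric of uniformly
positive scalar curvature.
\end{proof}

\section{The Dirac equation on an almost critical end}\label{sec:dirac}

From now on $n\ge4$ and $d=n-2$. Let $\Sigma$ be the product of the unit
circle bundle of $E$ with $T^{n-4}$, and let $X=\Sigma\times\R$. The group
$\Gamma=\pi_1X$ is the product of $\Z^{n-4}$ with the Heisenberg group
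generated by $x$, $y$ and the central element $z=[x,y]$. Thus
$\Gamma/\langle z\rangle=\Z^d$. The characters of $\Gamma$ form a $d$-torus
$\T$, which we write additively. We identify representations of $\Gamma$
with flat bundles.

An {\it $\epsilon$-critical structure} on $X$ is a metric $g$ with a smooth
function $t$, tending to $\pm\infty$ at the two ends, such that $r=e^t$
satisfies $|dr|\le1$ on $X$ and
\begin{equation}\label{eq:critical}
 p:=r^2R_g-2r\Delta r\ \ge\ 1-|dr|^2-\epsilon\qquad\text{on }\{t\ge0\}.
\end{equation}

\begin{lemma}\label{lem:conformal}
If $M_n$ has a complete metric $g_0$ with
$\mathcal C_\infty(g_0)>\frac\beta n-\frac{\beta^2}{n^2}\epsilon$, then $X$
has an $\epsilon$-critical structure.
\end{lemma}

\begin{proof}
Smoothing the distance function gives a proper function $s$ with
$|ds|_{g_0}\le1$ and
$s^2R_{g_0}\ge\frac\beta n-\frac{\beta^2}{n^2}\epsilon$ far out. Put
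$g=s^{-2/n}g_0$ and $r=\frac n\beta s^{\beta/n}$. Then
$|dr|_g=|ds|_{g_0}$, and the conformal formula gives
$p=\frac{n^2}{\beta^2}s^2R_{g_0}-\frac n\beta|dr|^2$. Use these data near
one end of $X$ and a cone $dr^2+r^2g_\Sigma$ near the other. Interpolate by
a metric so large that $|dr|\le1$. Finally, rescale $g$ and $r$ by a
constant, which translates $t$ and preserves $p$.
\end{proof}

Give $X$ the spin structure of its left invariant framing. Let
$\mathrm{Spin}(n)$ act on $\Lambda^*\R^n$ through
$c(e_k)=e_k\wedge{}-\iota_{e_k}$. Denote the associated graded real bundle
by $S_\R$ and its complexification by $S$. The operators
$\hat c_k=e_k\wedge{}+\iota_{e_k}$ induce parallel symmetric involutions,
which anticommute with one another and with Clifford multiplication. Twist
$S$ by any unitary representation, let $D$ be the Dirac operator, and put
$$
 dm=r^{-1}dV_g,\qquad A=rD,\qquad \sigma=ic(dr).
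$$
All norms and integrals refer to $m$, and a subscript $I$ restricts them to
$\{t\in I\}$. The operator $A$ is self-adjoint, since it is unitarily
equivalent to the Dirac operator of the complete metric $r^{-2}g$. We have
\begin{equation}\label{eq:comm}
 \sigma^*=\sigma,\qquad\sigma^2=|dr|^2,\qquad[A,\chi(t)]=-i\chi'(t)\sigma .
\end{equation}
Pairing the Lichnerowicz formula with $r\psi\,dV_g$ gives, for compactly
supported $\psi$,
\begin{equation}\label{eq:lich}
 \|r\nabla\psi\|^2+\frac14\int p|\psi|^2
 =\|A\psi\|^2-\re\ip{A\psi}{i\sigma\psi}.
\end{equation}

\subsection{Solutions of slow growth}

A {\it solution below $\tau$} is a spinor $\phi$ such that $u=e^{t/4}\phi$
satisfies $(A+\frac i4)u=0$ on $\{t<\tau\}$ and is square integrable near
$t=-\infty$. Thus $A\phi=-\frac i4(1-\sigma)\phi$. The model is a parallel
spinor on a cylinder with $\sigma\phi=\phi$. Put
$$
 F(a)=\frac12e^{-a/2}\int_{\{t\le a\}}|u|^2 .
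$$
Pair the equation with $i\chi(t)u$ and use \eqref{eq:comm}. This gives the
identities of measures
\begin{equation}\label{eq:flux}
 t_*\bigl(\ip{\sigma\phi}{\phi}m\bigr)=F\,dt,\qquad
 t_*\bigl(\ip{(1-\sigma)\phi}{\phi}m\bigr)=2\,dF .
\end{equation}
In particular $F$ is nondecreasing. Fix $T_0=200$, and call $\phi$
{\it slow at $a$} if $0<F(a+T_0)\le2F(a)$.

\begin{lemma}\label{lem:slow}
Let $\epsilon$ be small, let $\phi$ be a solution below $\tau$, and let
$2T_0\le a<\tau-T_0$.
\begin{enumerate}
\item If $F(a)>2F(a-T_0)$, then $F(a+T_0)\ge4F(a)$. In particular, if
$\phi$ is slow at $a$, it is slow at $a-T_0$.
\item Given $\gamma,\ell>0$, there are $T',\epsilon'>0$ with the following
property. If $\epsilon\le\epsilon'$, $\phi$ is slow at $a$, and
$I\subset[T',a-T']$ is an interval of length $\ell$, then
$$
 \int_I\Bigl(|r\nabla\phi|^2+|p||\phi|^2+\ip{(1-\sigma)\phi}{\phi}\Bigr)
 \le\gamma\min_IF .
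$$
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\chi$ be Lipschitz with compact support in $[0,\tau)$. Put
$v=\chi'\sigma\phi$ and $w=\chi(1-\sigma)\phi$, so that
$A(\chi\phi)=-i(v+w/4)$. Since $\re\ip{A\psi}{i\psi}=0$, the right side of
\eqref{eq:lich} for $\psi=\chi\phi$ is
$$
 \|v+w/4\|^2-\re\ip{v+w/4}{w}\le2\|v\|^2-\tfrac18\|w\|^2 .
$$
Hence
\begin{equation}\label{eq:energy}
 \|r\nabla(\chi\phi)\|^2+\frac14\int(p+\epsilon)\chi^2|\phi|^2+\frac18\|w\|^2
 \le\int\Bigl(2\chi'^2+\frac\epsilon4\chi^2\Bigr)|\phi|^2 .
\end{equation}
By \eqref{eq:critical} and \eqref{eq:flux}, the left side is at least
$\frac12\int\chi^2dF$. For $T\ge1$, take $\chi$ piecewise linear, equal to
one on $[a-T,a]$ and supported in $[a-2T,a+T]$. Then
\begin{equation}\label{eq:three}
 F(a)-F(a-T)\le20(T^{-1}+\epsilon T)F(a+T).
\end{equation}
For $T=T_0$ the coefficient is at most $1/8$, which proves (1).

Suppose that $F$ grows by a factor at most $2$ on all intervals of length
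$T=2^kT_0$ with endpoints in $a+T_0\Z$, within some range. On a slightly
smaller range, \eqref{eq:three} improves this factor to
$(1-40T^{-1}-40\epsilon T)^{-1}\le4/3$, provided that $\epsilon$ is small.
The supposition then holds for $2T$. It holds for $k=0$ by (1). After
finitely many steps, $F$ is as nearly constant as we wish on intervals of
any prescribed length. A wide cutoff in \eqref{eq:energy} now gives (2).
\end{proof}

For a finite-dimensional unitary representation $\rho$, let $\cN(\rho)$ be
the vector space of solutions on all of $X$, with values in $S\otimes\rho$,
such that $F(a)=O(3^{a/T_0})$ as $a\to\infty$. By Lemma~\ref{lem:slow}(1),
its nonzero elements are slow at every $a\ge T_0$.

\subsection{Approximate solutions}

We show that $\cN(\rho)$ accounts for all approximate solutions at large
scales. Put
$$
 \mathfrak d_I(v)=\int_I\Bigl(|Av|^2+\ip{(1-\sigma)v}{v}\Bigr).
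$$
A {\it window} is an interval $I=[\tau,\tau+L]$, where $L$ is fixed in the
next lemma. A spinor $v$ is a {\it $\delta$-channel} on $I$ if
$\mathfrak d_I(v)<\delta^2\|v\|_I^2$. Let $\chi$ be the piecewise linear
cutoff that is supported in $I$ and equals one on $[\tau+1,\tau+L-1]$. Set
$$
 u_v=\chi e^{t/4}v,\qquad
 s_v=-i\chi'e^{t/4}\sigma v\cdot1_{\{t\ge\tau+L-1\}} .
$$

\begin{lemma}\label{lem:continue}
There are constants $\eta,L,\delta>0$ such that every $2\delta$-channel $v$
on a window $[\tau,\tau+L]$ has the following properties.
\begin{enumerate}
\item $\|(A+\frac i4)^{-1}s_v-u_v\|\le\eta\|u_v\|$.
\item Suppose that $s$ is supported in $\{t\ge\tau+L-1\}$ and that
$u=(A+\frac i4)^{-1}s$ satisfies $\|u-u_v\|\le3\eta\|u_v\|$. Then
$e^{-t/4}u$ is a solution below $\tau+L-1$ that is slow at
$\tau+L-T_0-2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Translate $t$ so that $I=[-L,0]$, and normalize $\|v\|_I^2=L$. By
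\eqref{eq:comm}, the measure $t_*(\ip{\sigma v}vm)$ has a density whose
total variation is at most $2\|Av\|_I\|v\|_I$. Hence $t_*(|v|^2m)$ differs
from $dt$ by $O(L^2\delta)$ in total variation. In particular $\|u_v\|$ is
comparable to one, and
$$
 \|(A+\tfrac i4)u_v-s_v\|\le C\sqrt L\,(e^{-L/4}+\delta).
$$
Moreover, the function $F$ formed from $u_v$ is close to one at $-T_0-2$
and at $-2$. A perturbation of $u_v$ of relative size $3\eta$ changes
$\sqrt F$ at these points by at most $C\eta e^{T_0/4}$. Choose $\eta$
small, then $L$ large, and then $\delta$ small.
\end{proof}

\begin{proposition}\label{prop:gap}
Let $\epsilon$ be small and $\rho$ finite-dimensional. Then $\cN(\rho)$ is
finite-dimensional. There is $t(\rho)\ge0$ such that, for every
$\delta$-channel $v$ of $S\otimes\rho$ on a window
$I\subset[t(\rho),\infty)$, some $\phi\in\cN(\rho)$ satisfies
$|\ip v\phi_I|>\frac1{10}\|v\|_I\|\phi\|_I$.
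\end{proposition}

\begin{proof}
A solution that is slow at a large $a$ has $F(3T_0)>0$. If we normalize
$F(3T_0)=1$, then $F(a')\le C2^{a'/T_0}$ for $0\le a'\le a$. By elliptic
estimates such solutions form a precompact family on compact sets. No mass
is lost at $t=-\infty$, because $\int_{\{t\le a'\}}|u|^2\le2e^{a'/2}$ for
$a'\le0$. Hence $k=\dim\cN(\rho)$ is finite.

Suppose that the second assertion fails for channels $v$ on windows
$I\to\infty$. By Lemma~\ref{lem:slow}(2), the nonzero elements of
$\cN(\rho)$ are $\delta$-channels on these windows. So every nonzero element
$v'$ of the $(k+1)$-dimensional space $\cN(\rho)|_I+\mathbb Cv$ is a
$2\delta$-channel. By Lemma~\ref{lem:continue}, the linear map
$v'\mapsto e^{-t/4}(A+\frac i4)^{-1}s_{v'}$ produces a $(k+1)$-dimensional
space of solutions that are slow at a point of $I$. Take bases orthonormal
for the form $F(3T_0)$ and pass to the limit. We obtain $k+1$ independent
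elements of $\cN(\rho)$, a contradiction.
\end{proof}

\section{Splitting of the limit}\label{sec:limit}

In Sections~\ref{sec:limit}--\ref{sec:index} we assume that $X$ has
$\epsilon_j$-critical structures with $\epsilon_j\to0$. Limits are taken
along a fixed nonprincipal ultrafilter, and ``for large $j$'' means on a set
in that ultrafilter. We often omit the index $j$. All the sequences below
are arbitrary. A conclusion that holds for every sequence of data therefore
holds uniformly in the data for large $j$, as one sees by choosing a
counterexample for each $j$.

Call a height $\tau$ {\it late} for $\rho$ if $\tau\ge t(\rho)+j$. Fix
finite-dimensional representations $\rho_j$ and late heights $\tau_j$, and
write $\cN=\cN(\rho_j)$. Rescale $g$ and $r$ so that $\tau_j$ becomes zero.
Then \eqref{eq:critical} and Proposition~\ref{prop:gap} hold on
$\{t\ge-j\}$.

Let $\varpi_j$ be any unitary representations on separable Hilbert spaces.
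In the ultraproduct of the spaces $L^2(S\otimes\varpi_j)$, let $\mathbf L$ be
the closure of the sequences supported in a bounded range of $t$. Let
$\sH\subset\mathbf L$ be the closure of those for which, in addition,
$$
 \|\psi_j\|_1^2=\|\psi_j\|^2+\|r\nabla\psi_j\|^2
$$
is bounded. By \eqref{eq:lich} and \eqref{eq:critical}, this norm is
uniformly equivalent to the graph norm of $A_j$. The limit of the
resolvents of $A_j$ therefore vanishes on $\mathbf L\ominus\sH$, and on
$\sH$ it is the resolvent of a self-adjoint operator $A$. If $\psi_j$
represents $\psi$ and $\|\psi_j\|_1$ is bounded, then $\psi\in\Dom A$ and
$A\psi$ is the projection of $(A_j\psi_j)$ to $\sH$. Every $\psi\in\Dom A$
has a representative for which $(A_j\psi_j)$ itself lies in $\sH$.
Statements about sections that are not square integrable in $t$ are
understood after multiplication by cutoffs $\chi(t)$.

\subsection{The part carried by a mode}

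A {\it mode} is a sequence $\phi_j\in\cN$ with $\|\phi_j\|_{[0,1]}\to1$. Put
$\mu=|\phi|^2m$. By Lemma~\ref{lem:slow}(2), on every bounded interval $I$
we have $t_*\mu\to dt$ and
\begin{equation}\label{eq:mode}
 \int_I\Bigl(|r\nabla\phi|^2+|p||\phi|^2+\ip{(1-\sigma)\phi}{\phi}\Bigr)\to0 .
\end{equation}
A sequence is {\it dominated} if $|\psi_j|\le C|\phi_j|$. Let $\Pi_\phi$ be
the orthogonal projection of $\mathbf L$ onto the closure of the dominated
sequences. It commutes with all bounded bundle maps. We have
$\Pi_\phi\psi=\lim_{k\to\infty}\psi^{(k)}$, where
\begin{equation}\label{eq:trunc}
 \psi^{(k)}=\min\{1,k|\phi|/|\psi|\}\,\psi,\qquad
 |\nabla\psi^{(k)}|\le|\nabla\psi|+k|\nabla\phi| .
\end{equation}
Thus $\Pi_\phi$ preserves $\sH$ and $\Dom A$. Put $\sH_\phi=\Pi_\phi\sH$.

Call a uniformly bounded sequence of sections $\Theta_j$ {\it parallel} if
$\int_I|r\nabla\Theta_j|^2d\mu\to0$ for bounded $I$. Examples are
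$\phi/|\phi|$ and the real one-form $J=\ip{ic(\cdot)\phi}\phi/|\phi|^2$. The
zeros of $\phi$ cause no difficulty, because multiplication by a cutoff of
$|\phi|$ at a tiny level costs arbitrarily little energy. Parallel
real-linear bundle maps preserve $\sH_\phi$. By \eqref{eq:mode},
$J-dr\to0$ and $|J|\to1$ in $L^2(\mu)$. Hence on $\sH_\phi$ the operator
$\sigma=ic(J)$ is a parallel unitary involution.

For $\psi\in\sH_\phi$, let $q(\psi)$ be the infimum of
$\lim\|r\nabla\psi_j\|^2$ over all representatives. A diagonal argument
shows that it is attained.

\begin{lemma}\label{lem:energy}
The projection $\Pi_\phi$ commutes with $A$. On $\sH_\phi\cap\Dom A$,
\begin{equation}\label{eq:q}
 q(\psi)=\|A\psi\|^2-\re\ip{A\psi}{i\sigma\psi},
\end{equation}
and $q$ is invariant under parallel orthogonal maps. A dominated
representative with $\|\psi_j\|_1$ bounded attains $q(\psi)$ if and only if
$(A_j\psi_j)\in\sH$.
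\end{lemma}

\begin{proof}
Let $\psi\in\Dom A$ satisfy $\Pi_\phi\psi=0$. Then $\psi_j-\psi_j^{(1)}$ also
represents $\psi$. It vanishes outside $\{|\psi_j|>|\phi_j|\}$, a set whose
$\mu$-measure tends to zero. Hence $\Pi_\phi A\psi=0$, which proves the
first assertion.

Apply \eqref{eq:lich} to a representative with $(A_j\psi_j)\in\sH$. Since
$p\ge-\epsilon_j$, this gives the inequality $\le$ in \eqref{eq:q}. For a
dominated representative, the curvature term tends to zero by
\eqref{eq:mode}. So $\lim\|r\nabla\psi_j\|^2$ equals the right side of
\eqref{eq:q} plus the squared distance from $(A_j\psi_j)$ to $\sH$. By
\eqref{eq:trunc}, truncation does not increase the limiting energy. The
right side of \eqref{eq:q} is lower semicontinuous, so the inequality
$\ge$ follows. Finally, a parallel orthogonal map preserves the limiting
energy of a dominated sequence.
\end{proof}

\begin{proposition}\label{prop:split}
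There are a Hilbert space $\cK$, on which $\sigma$ acts, and a self-adjoint
operator $N$ on $\cK$ that anticommutes with $\sigma$, such that
$$
 \sH_\phi=L^2(\R,dt;\cK),\qquad A=-i\sigma\partial_t+e^tN,\qquad
 q(\psi)=\|\partial_t\psi\|^2+\|e^tN\psi\|^2 .
$$
Parallel orthogonal maps and projections act on $\cK$ and commute with
$N^2$. The operator $\partial_t$ is the weak limit of $r\nabla_J$.
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:energy}, $\sigma$ preserves $\Dom A$ and commutes with the
operator $Q$ of the form $q$. Put $P=\frac12(\sigma A+A\sigma)$ and
$Y=\frac12(A-\sigma A\sigma)$. These operators are symmetric. Moreover,
$A=\sigma P+Y$, and $\sigma$ commutes with $P$ and anticommutes with $Y$.
Formula \eqref{eq:q} says that $Q=A^2+i\sigma Y$. Hence $[A^2,\sigma]=2iY$,
and by induction $\sigma$ preserves every $\Dom A^k$. On the intersection
of these domains,
$$
 Q=P^2+Y^2+\sigma([P,Y]+iY).
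$$
The last term anticommutes with $\sigma$, so it vanishes. Thus
$[P,Y]=-iY$. Also $P^2+Y^2=Q$ is essentially self-adjoint on this
invariant domain, being a first order perturbation of $A^2$.

Nelson's theorem \cite[Theorem~5]{Nelson} states that a Lie algebra of
skew-symmetric operators on a dense invariant domain integrates to a
unitary representation if the sum of the squares of a basis is essentially
self-adjoint. Hence $P$ and $Y$ are essentially self-adjoint, and
$e^{iaP}Ye^{-iaP}=e^aY$. By \eqref{eq:comm}, $e^{-iat}Pe^{iat}=P+a$, and $Y$
commutes with $e^{iat}$. The Stone--von Neumann theorem identifies $P$ with
$-i\partial_t$ on some $L^2(\R;\cK)$. The operators $\sigma$ and $N=e^{-t}Y$
commute with $t$ and $P$, so they act on $\cK$.

A parallel orthogonal map commutes with $Q$ and with real functions
$\chi(t)$. It therefore commutes with
$[Q,\chi]=-2\chi'\partial_t-\chi''$, hence with $\partial_t$ and with $N^2$.
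Projections are treated through the corresponding reflections. The last
assertion follows from $Dc(J)+c(J)D=-2\nabla_J+O(|\nabla J|)$.
\end{proof}

We call the elements of $\cK$, viewed as sections independent of $t$,
{\it stationary}. Let $\pi$ be a sequence of orthogonal representations,
for example unitary ones. We identify a section $f$ of $\pi$ with
$\phi\otimes f$, and a $\pi$-valued one-form $\alpha$ with $c(\alpha)\phi$.
Both take values in $S\otimes\rho\otimes_\R\pi$. Because the tensor product
is real, these embeddings are isometric for the measure $\mu$, and their
images are parallel. So Proposition~\ref{prop:split} applies to sections
and to one-forms. Denote the space of stationary sections of $\pi$ by
$\cH(\pi)$.

By the last assertion of the proposition, products and Lipschitz functions
of bounded stationary sections are stationary. In particular, the pointwise
norm of a stationary section lies in $\cH(\R)$, and $\cH(\R)$ is the $L^2$
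space of a probability measure algebra.

\begin{lemma}\label{lem:flat}
For $\varpi=\rho$ we have $N=0$, and every $k\in\cK$ with $\sigma k=k$ is a
limit of elements of $\cN$. In particular, bounded stationary functions and
untwisted one-forms have parallel representatives, and $f\phi$ is a multiple
of a mode for every $f\in\cH(\R)$.
\end{lemma}

\begin{proof}
If $N\ne0$, choose a nonzero $k\in\Dom N$ with $k\perp\ker N$ and
$\sigma k=k$. Since $Ak=e^tNk$, a representative of $k$ is a
$\delta$-channel on a fixed window far to the left. For any mode $\phi'$,
the section $\Pi_\phi\phi'$ is fixed by $\sigma$ and annihilated by $A$. It
is therefore a stationary element of $\ker N$, and so it is orthogonal to
$k$. This contradicts Proposition~\ref{prop:gap}.

Now let $\sigma k=k$. Subtract from a representative of $k$ its projection
to $\cN$ on a window $I$. The remainder is orthogonal to $\cN$ and has
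$\mathfrak d_I\to0$. By the same proposition it tends to zero. The resulting
mode lies in $\sH_\phi$ and agrees with $k$ everywhere, because modes and
stationary sections have constant mass per unit of $t$.
\end{proof}

\subsection{Ergodic modes}

Call a mode {\it ergodic} if $\cH(\R)=\R$. If the measure algebra of a mode
has an atom, then the normalized restriction of the mode to that atom is an
ergodic mode, by Lemma~\ref{lem:flat}. For an ergodic mode, the projection
$\Pi_\phi$ is given by a sequence of sets.

\begin{lemma}\label{lem:set}
Let $\phi$ be ergodic. There are measurable sets $W=W_j\subset X$ such that
$1_W\psi=\Pi_\phi\psi$ for every twist $\varpi$ and every $\psi\in\sH$.
\end{lemma}

\begin{proof}
Let $a_j$ be a median of $\log|\phi_j|$ for $\mu$ on $\{0\le t\le1\}$. The
function $\arctan(\log|\phi_j|-a_j)$ is parallel, hence constant in the
limit. After multiplying $m$ by a constant, we may therefore assume that
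$|\phi|\to1$ in $\mu$-measure. Put $W^0=\{\frac12\le|\phi|\le2\}$. By a
diagonal argument it suffices to treat sections supported in a fixed range
of $t$.

Let $u_j\ge0$ have $\|u_j\|_1^2\le c_0$. By ergodicity, $\min\{u_j,1\}$
converges in $L^2(\mu)$ to a function of $t$ whose $H^1(\R)$ norm is at most
$C\sqrt{c_0}$. For small $c_0$, this function is less than $1/2$. Hence
there are numbers $0<\gamma_j\to0$ with $m(W^0\cap\{u\ge1\})\le\gamma_j^2$
whenever $\|u\|_1^2\le c_0$. Among these functions let $u_*$ maximize
$$
 m(W^0\cap\{u\ge1\})-\gamma_j\|u\|_1^2,
$$
and put $W=W^0\setminus\{u_*\ge1\}$. Then $\|u_*\|_1^2\le\gamma_j$, and the
$\mu$-measure of the complement of $W$ tends to zero. Comparison with
$\max\{u,u_*\}$ gives
$$
 m(W\cap\{u\ge1\})\le\gamma_j\|u\|_1^2
 \qquad\text{whenever }\|u\|_1^2\le c_0/2 .
$$
We now use Maz'ya's truncation. Given $\|\psi\|_1\le1$, the functions
$u_k=\min\{1,(2^{-k}|\psi|-1)_+\}$ satisfy $\sum4^k\|u_k\|_1^2\le C$.
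Summing the last estimate over $k\ge k_0$, for a fixed large $k_0$, we find
that the integral of $|\psi|^2$ over $W\cap\{|\psi|\ge2^{k_0+1}\}$ is at
most $C\gamma_j$. So $1_W\psi$ has a dominated representative, while
$\Pi_\phi1_{X\setminus W}=0$.
\end{proof}

\section{Momenta of flat bundles}\label{sec:momenta}

Fix an ergodic mode $\phi$. Pointwise inner products of stationary sections
are now constants, so these sections have bounded representatives. Let $V$
be the space of real stationary one-forms orthogonal to $J$. Then
\begin{equation}\label{eq:dim}
 \dim V\le n-1 .
\end{equation}

Let $\pi$ be unitary and $f\in\cH(\pi)\cap\Dom N$. Choose bounded
representatives $f_j$ that attain $q$. By Lemma~\ref{lem:energy},
$c(df_j)\phi$ converges to $N(\phi\otimes f)$. Thus $df_j$ converges to a
stationary one-form $df$, which is orthogonal to $J$. By the criterion in
the same lemma, tensor products of such representatives again attain $q$.
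So $d$ obeys the Leibniz rule. Put
$$
 E(\pi)=\inf\{\|df\|:f\in\cH(\pi)\cap\Dom N,\ \|f\|=1\}\in[0,\infty].
$$
Call $\omega\in V$ a {\it momentum} of $\pi$ if there are such unit vectors
$f$ with $\|df-i\omega f\|$ arbitrarily small. Momenta add under tensor
products and change sign under conjugation. Every momentum satisfies
$E(\pi)\le|\omega|$.

\begin{proposition}\label{prop:momentum}
Suppose that $z$ acts by a scalar in each $\pi_j$ and that $E(\pi)<\infty$.
Then $\pi$ has a momentum of norm $E(\pi)$.
\end{proposition}

\begin{proof}
Let $\alpha^\perp$ denote the component of a one-form orthogonal to
$V\oplus\R J$. We first show that $(df)^\perp=0$ for every unit vector
$f\in\cH(\pi)\cap\Dom N^2$. The untwisted stationary form $\ip{df}f$ always
lies in $V\otimes\mathbb C$. If the $\pi_j$ are characters, then
$df=\ip{df}ff$, and the claim follows. Thus, for characters, $A$ maps every
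$\phi\otimes h\in\sH_\phi\cap\Dom A$ into $c(V\oplus\R J)\phi\otimes\pi$.

Next let $\pi'$ be any sequence of representations of $\Z^d$. Let
$h\in\cH(\pi')$ be such that $h$ and $dh$ lie in $\Dom N$. Represent
$\psi=\chi(t)\phi\otimes h$ and $\psi'=A\psi$ by compactly supported
sequences, with $\psi_j$ of the form $\phi_j\otimes h_j$. Consider the
quadratic quantities
$$
 Q_1=\|\psi_j\|_1^2+\|\psi_j'\|_1^2=O(1),\qquad
 Q_2=\|A_j\psi_j-\psi_j'\|^2+\|1_{X\setminus W}\psi_j\|^2\to0,
$$
where $W$ is given by Lemma~\ref{lem:set}. Let $Q_3$ be the squared norm of
the component of $\psi_j'$ orthogonal to $c(V\oplus\R J)\phi\otimes\pi'$.
All three are integrals over the decomposition of $\pi_j'$ into characters.
If $Q_3\not\to0$, averaging gives for each $j$ a component with
$Q_1\le CQ_3$ and $Q_2=o(Q_3)$. After normalization, these components
contradict the case of characters. Hence $(dh)^\perp=0$.

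In general, $\pi\otimes\bar\pi$ factors through $\Z^d$. Taking
$h=f\otimes\bar f$ gives
$(df)^\perp\otimes\bar f+f\otimes(d\bar f)^\perp=0$. So $(df)^\perp$ is a
scalar form times $f$, and that form is $\ip{df}f^\perp=0$.

Let $\omega_a$ be an orthonormal basis of $V$. These forms are parallel by
Lemma~\ref{lem:flat}. We have shown that $df=\sum_a\omega_a\otimes P_af$,
where $P_a$ is the compression of $c(\omega_a)^*N$ to $\cH(\pi)$. By
Proposition~\ref{prop:split}, $P_a$ commutes with $N^2$. It is complex
linear, and it is skew because inner products are constant. For two such
sections $f,f'$, integration by parts gives
$$
 \int\chi(t)\,\bigl\langle d\ip{f_j}{df_j'},\,
 \omega_a\wedge\omega_b\bigr\rangle\,d\mu\to0 .
$$
Indeed, the resulting terms contain $\nabla\omega_a$, $\nabla\omega_b$,
$\nabla\phi$, or the contraction of $\omega_a\wedge\omega_b$ with $dr$. Thus
$\ip{P_af}{P_bf'}=\ip{P_bf}{P_af'}$. On each bounded spectral subspace of
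$N^2$, the $P_a$ are therefore commuting bounded skew-adjoint operators with
$-\sum P_a^2=N^2$. The points of their joint spectrum give momenta, and one
of them has norm $E(\pi)$.
\end{proof}

\section{Growth of the Heisenberg group}\label{sec:growth}

We now follow one ergodic piece through infinitely many scales of a single
metric. For this we need a version of ergodicity at finite $j$. Let $\tau$
be late for $\rho$, and let $\phi\in\cN(\rho)$ be normalized so that
$\mu=|\phi|^2m$ is a probability measure on $\{\tau\le t\le\tau+1\}$. Call
$(\phi,\tau)$ a {\it station} if every real Lipschitz function on this set
with $|f|\le1$ and $\int|r\,df|^2d\mu\le\frac1{200}$ has variance at most
$\frac1{100}$. For a unitary representation $\pi$, put
$$
 \cE(\pi)=\inf\Bigl\{\int|r\,df|^2d\mu:\ f\text{ is a section of }\pi,\
 |f|\le1,\ \int|f|^2d\mu\ge\tfrac12\Bigr\}.
$$

By the Poincar\'e inequality on an interval, an ergodic mode gives a station
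at any fixed height for large $j$. Conversely, in the limit of a sequence
of stations, every idempotent of $\cH(\R)$ has measure below $0.02$ or above
$0.98$. There is then an atom of measure at least $0.98$. We call its
ergodic mode {\it dominant}. If the station is at the fixed height $\tau$
after rescaling, and $E$ refers to the dominant mode, then
\begin{equation}\label{eq:compare}
 \lim\cE(\pi)\le Ce^{2\tau}E(\pi)^2,\qquad
 e^{2\tau}E(\pi)^2\le C\bigl(1+\lim\cE(\pi)\bigr),
\end{equation}
with a universal constant $C$. For the first inequality, extend a unit
stationary section by zero off the atom. For the second, multiply a
competitor by a cutoff in $t$, restrict it to the atom, and apply
Proposition~\ref{prop:split}.

To a station we attach two symmetric sets containing zero:
\begin{align*}
 B&=\{\xi\in\T:\cE(\xi)\le C_1\},\\
 Z&=\{\lambda\in\R/\Z:\cE(\pi)\le1
   \text{ for some $\pi$ with }\pi(z)=e^{2\pi i\lambda}\}.
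\end{align*}
Write $\cov$ for the least number of translates of a set that cover the
ambient group.

\begin{lemma}\label{lem:step}
There are constants $C_1,C_2\ge1$ such that the following holds for every
fixed $\Lambda\ge C_2$ and for large $j$. For every station $(\phi,\tau)$
there is a station $(\phi',\tau+\log\Lambda)$, with sets $B'$ and $Z'$, such
that:
\begin{enumerate}
\item every sum of $\lfloor\Lambda/C_2\rfloor$ elements of $B'$ lies in $B$;
\item $\cov(B')\cov(Z')\le(C_2\Lambda)^{n-1}\cov(B)\cov(Z)$;
\item for each $\lambda\in Z$ there are a representation $\pi$ with
$\pi(z)=e^{2\pi i\lambda}$ and a unit vector $v$ such that the spectral
measure of $v\otimes\bar v$ on $\T$ gives $\overline B$ mass at least $0.99$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take any sequence of stations, rescaled so that $\tau=0$. Let $\phi'$ be the
dominant mode, which also gives a station at height $\log\Lambda$. It
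suffices to verify the three properties for large $j$ along this sequence.

We begin with (3), which fixes $C_1$. If $\cE(\pi_j)\le1$, then
\eqref{eq:compare} gives a unit vector $f\in\cH(\pi)$ with $\|df\|\le C$.
For a fixed cutoff $\chi$, the spinor
$\psi=\chi(t)\phi'\otimes f\otimes\bar f$ satisfies $\|\psi\|_1\le C\|\psi\|$
and $\|1_{X\setminus W}\psi\|\to0$. Decompose $\psi$ into characters. By
Chebyshev's inequality, $99$ percent of its spectral measure is carried by
characters $\xi$ whose components satisfy
$\|\psi_\xi\|_1\le C'\|\psi_\xi\|$ and
$\|1_{X\setminus W}\psi_\xi\|\le o(1)\|\psi_\xi\|$. By Lemma~\ref{lem:set}
and Proposition~\ref{prop:split}, any sequence of such characters has
$E(\xi)\le C''$. By \eqref{eq:compare}, these characters lie in $B$ if the
universal constant $C_1$ is large. The spectral measure of $\psi$ is an
average of the spectral measures of the values of $f_j\otimes\bar f_j$. One
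of these values gives (3).

By \eqref{eq:compare} there are constants $c_3,C_3>0$ with two properties.
The representations that define $B$ and $Z$ have $E\le C_3$, and the
characters in $B'$ have $E\le C_3/\Lambda$. In the other direction,
$E\le c_3$ implies $\cE\le1$ at the first station, and $E\le c_3/\Lambda$
implies $\cE\le1$ at the second. Since $E$ is subadditive on characters, (1)
follows.

For (2), let $\xi_1,\dots,\xi_k\in B$ have pairwise differences outside
$B'$, and let $\lambda_1,\dots,\lambda_l\in Z$ have pairwise differences
outside $Z'$. Here $k$ and $l$ are fixed. By
Proposition~\ref{prop:momentum}, the characters $\xi_a$ and representations
$\pi_b$ realizing $\lambda_b$ have momenta $\omega_a$ and $\omega_b'$ of norm
at most $C_3$. We claim that the $kl$ points $\omega_a+\omega_b'$ are
$c_3/\Lambda$-separated. If two points with $b\ne b'$ were closer, the
representation $\xi_a\otimes\pi_b\otimes\bar\xi_{a'}\otimes\bar\pi_{b'}$
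would show that $\lambda_b-\lambda_{b'}\in Z'$. If two points with $b=b'$
were closer, then $\xi_a-\xi_{a'}\in B'$. By \eqref{eq:dim}, it follows that
$kl\le(C_2\Lambda)^{n-1}$. Maximal families of this kind cover $B$ by $k$
translates of $B'$ and $Z$ by $l$ translates of $Z'$.
\end{proof}

\begin{proposition}\label{prop:double}
Let $\phi$ be an ergodic mode. There is a character $\zeta$ of order two
whose real line bundle has a parallel section $f$ with $|f|\to1$ in
$\mu$-measure.
\end{proposition}

\begin{proof}
Fix $\Lambda$ so large that $k=\lfloor\Lambda/C_2\rfloor$ satisfies
$k^n>(C_2\Lambda)^{n-1}$. Then fix a large $j$. Starting from the station
$(\phi_j,0)$, Lemma~\ref{lem:step} gives an infinite sequence of stations
with sets $B_l$ and $Z_l$. In the next three paragraphs, constants may
depend on $j$ but not on $l$.

The set $B_0$ is a neighborhood of zero, and so is $Z_0$. For the latter,
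let $x$ and $y$ act on $\ell^2(\Z)$ by the shift and by multiplication by
$(e^{2\pi i\lambda a})_{a\in\Z}$. This representation has almost invariant
vectors as $\lambda\to0$, and a partition of unity turns them into sections
of small energy. By (2),
\begin{equation}\label{eq:upper}
 \cov(B_l)\cov(Z_l)\le C(C_2\Lambda)^{(n-1)l}.
\end{equation}

Suppose that $\overline{B_0}$ contains no element of order two. Then it
contains no nontrivial subtorus. By compactness there are $\ell,\gamma>0$
such that every geodesic segment of length $\ell$ from zero leaves the
$\gamma$-neighborhood of $B_0$. Let $\xi\in B_l$. By (1), $a\xi\in B_0$ for
$0\le a\le k^l$. By Dirichlet's theorem, some bounded multiple $a_0\xi$ lies
within $\gamma$ of zero. Its multiples are $\gamma$-dense in a segment of
length $\lfloor k^l/a_0\rfloor|a_0\xi|$, so this length is less than $\ell$.
Thus there is an integer $b\ge1$ with
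$$
 |b\xi|\le Ck^{-l}\qquad\text{for all $l$ and all }\xi\in B_l .
$$
In particular, $\cov(B_l)\ge c\,k^{dl}$.

Let $\lambda\in Z_l$, and take $\pi$ and $v$ from (3). The function
$|\ip{\pi(\cdot)v}v|^2$ is the Fourier transform of the spectral measure of
$v\otimes\bar v$. It is therefore at least $0.97$ at $x^{ba}$ and at
$y^{ba'}$ for $0\le a,a'\le c\,k^l$. Each of these elements moves $v$ to
within $1/5$ of a unit multiple of $v$. Their commutator is $z^{b^2aa'}$, so
$$
 |e^{2\pi i\lambda b^2aa'}-1|<1\qquad\text{for all }0\le a,a'\le c\,k^l .
$$
This forces $|b^2\lambda|\le Ck^{-2l}$ in $\R/\Z$, and so
$\cov(Z_l)\ge c\,k^{2l}$. Since $d+2=n$, the two lower bounds contradict
\eqref{eq:upper} as $l\to\infty$.

Hence, for large $j$, the set $\overline{B_0}$ contains a character $\zeta$
of order two. We may take $\zeta$ independent of $j$. By continuity
$\cE(\zeta)\le C_1$, so $E(\zeta)<\infty$. Choose a unit vector
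$f\in\cH(\zeta)\cap\Dom N$. By ergodicity $f^2$ is constant, and we may
assume that $f^2=1$. Then $f$ is real and $2f\,df=0$.
\end{proof}

\section{Localization of a mod $2$ index}\label{sec:index}

Let $\Pi$ be the supremum of the projections $\Pi_\phi$ over all modes. It
commutes with $A$. The family $\{\Pi_\phi\}$ is directed. Indeed, on any
portion of the mass of two modes $\phi$ and $\phi'$, the combination
$\phi+a\phi'$ can vanish in the limit for at most one $a$. So its projection
dominates $\Pi_\phi$ and $\Pi_{\phi'}$ for all but countably many $a$.

\subsection{A finite set of characters suffices}

We first choose $\rho$. The {\it overlap} with $\cN(\rho)$ of a spinor $v$ on
a window $I$, with any twist, is the supremum of $\int_I|v||\phi|/\|v\|_I$
over $\phi\in\cN(\rho)$ with $\|\phi\|_I\le1$.

\begin{lemma}\label{lem:finite}
There is $\theta>0$ with the following property. For large $j$, there is a
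finite-dimensional $\rho_j$ such that every $\frac\delta2$-channel, twisted
by any character, on any window above a certain height has overlap at least
$\theta$ with $\cN(\rho_j)$.
\end{lemma}

\begin{proof}
Given a character $\xi$, call a $\frac\delta2$-channel twisted by any
character {\it remote} if its overlap with $\cN(\xi)$ is less than $\theta$.
We claim that, for a suitable $\theta\le\frac1{10}$ and large $j$, remote
channels propagate to the left. That is, if there is one on
$[\tau,\tau+L]$ with $\tau$ late for $\xi$, then there is one with the same
twist on $[\tau',\tau'+L]$ for some $\tau'\in[\tau-j,\tau-1]$.

Take a sequence of remote channels $v$ with $\|v\|_I=1$, and form the limit
with $\rho=\xi$. Suppose that $\|\Pi u_v\|>\eta\|u_v\|$. Then the same holds
for some $\Pi_\phi$. Write $|\Pi_\phi u_v|=h|\phi|$. The function $h\ge0$ is
bounded in $H^1(\R;\cH(\R))$ by a fixed constant, and $\|h(a)\|$ has a fixed
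positive lower bound at some point $a$. Hence $\int\ip{h(t)}{h(a)}\,dt$ has a
fixed positive lower bound. So does the overlap of $v$ with $h(a)\phi$,
which is a multiple of a mode by Lemma~\ref{lem:flat}. For small $\theta$
this is impossible. Thus $\|\Pi u_v\|\le\eta\|u_v\|$.

Represent $(1-\Pi)s_v$ by a sequence $s_j$ with the same range of $t$ as
$s_v$, and put $u_j=(A_j+\frac i4)^{-1}s_j$. In the limit, $\Pi u=0$ and
$\|u-u_v\|\le2\eta\|u_v\|$. By Lemmas~\ref{lem:continue} and~\ref{lem:slow},
$e^{-t/4}u_j$ is a $\frac\delta2$-channel on a window at a fixed distance to
the left, where its norm is bounded below. Its overlap tends to zero because
$\Pi u=0$. This proves the claim.

By iteration, a remote channel at a late height yields one on a window in
$[t(\xi),t(\xi)+j+L]$. On this compact part of $X$, a
$\frac\delta2$-channel twisted by a character sufficiently close to $\xi$ is
a $\delta$-channel for $\xi$. By Proposition~\ref{prop:gap} it is not remote.
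So there are no late remote channels with twist in a neighborhood of $\xi$.
Cover $\T$ by finitely many such neighborhoods, and let $\rho_j$ be the sum
of their centers.
\end{proof}

From now on we use these $\rho_j$. We take late heights $\tau_j$ that exceed
the height in Lemma~\ref{lem:finite} by at least $j$.

\begin{lemma}\label{lem:invertible}
There are $\kappa\in(0,\frac1{16})$ and a smooth nonincreasing function
$a(t)$, equal to $5$ for $t\le0$ and to $-\frac14$ for large $t$, with the
following property. For every sequence of characters and every
$v\in\Dom A$ with $\Pi v=0$,
$$
 \|(A+ia)v\|\ge4\kappa\|v\| .
$$
\end{lemma}

\begin{proof}
Choose $a$ with $|a'|\le\gamma$, where $\gamma$ is small. We compute with
compactly supported representatives and omit terms that tend to zero. Put
$w=\min\{1,e^{-t/2}\}$ and $\psi=wv$. Then
\begin{equation}\label{eq:conj}
 (A-\tfrac i2\sigma+ia)\psi=w(A+ia)v-\tfrac i21_{\{t<0\}}\sigma\psi .
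\end{equation}
By \eqref{eq:lich} and \eqref{eq:critical},
$\|(A-\frac i2\sigma)\psi\|^2\ge\frac14\|\psi\|^2$. Using \eqref{eq:comm},
we obtain
\begin{align*}
 \|(A-\tfrac i2\sigma+ia)\psi\|^2
 &\ge\int\Bigl((\tfrac14+a^2)|\psi|^2+(a'-a)\ip{\sigma\psi}\psi\Bigr)\\
 &\ge\int\Bigl(\bigl((|a|-\tfrac12)^2-\gamma\bigr)|\psi|^2
       +a_+\ip{(1-\sigma)\psi}\psi\Bigr).
\end{align*}
The last term in \eqref{eq:conj} is absorbed because $a=5$ on its support.
Since $a\ge-\frac14$, this bounds $\|(a-\frac12)\psi\|^2$ and
$\int\ip{(1-\sigma)\psi}\psi$. Inserting these bounds in \eqref{eq:conj}
gives
$$
 \mathfrak d_\R(\psi)\le C\gamma\|\psi\|^2+C\|(A+ia)v\|^2
$$
with a universal constant $C$.

Since $\Pi\psi=0$, Lemma~\ref{lem:finite}, applied to a partition of $\R$
into windows, gives $\mathfrak d_\R(\psi)\ge\frac14\delta^2\|\psi\|^2$. For
small $\gamma$ we conclude that $\|wv\|\le C\|(A+ia)v\|$. Finally, let
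$\chi$ be a cutoff supported where $a=-\frac14$ and equal to one for large
$t$. Then $\frac14\|\chi v\|\le\|(A+ia)v\|+\|\chi'v\|$, which controls the
rest of $v$.
\end{proof}

\subsection{The index}

Let $\widehat X\cong S^1\times\R^{n-1}$ be the $\Z^d$-cover of $X$, and let
$\mathbf x:\widehat X\to\R^d$ be the equivariant projection. On real spinors
over $\widehat X$, define
$$
 \cB_0=A+a(t)\hat c_1,\qquad
 \cB=\cB_0+\kappa\sum_{k=1}^d\nu_k\hat c_{k+1},\qquad
 \nu=\frac{\mathbf x}{\sqrt{\ell_j^2+|\mathbf x|^2}} .
$$
Here $\ell_j\ge j$ is so large that $|r\,d\nu|\le1/j$ on $\{|t|\le j\}$. The
operator $\cB$ is odd and self-adjoint, and it anticommutes with $\hat c_n$.
For large $|t|$ we have $|\cB|\ge\frac14-\kappa$. For bounded $t$ and
$|\mathbf x|\to\infty$ we have $\cB^2=\cB_0^2+\kappa^2+o(1)$. Hence the
spectrum of $\cB$ in $(-\kappa,\kappa)$ is discrete.

\begin{lemma}\label{lem:odd}
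The even part of $\ker\cB$ has odd dimension.
\end{lemma}

\begin{proof}
This parity is the mod $2$ index of the real skew-adjoint Fredholm operator
$\hat c_n\cB$ on even spinors. Multiplying the potential $(a,\kappa\nu)$ by
a large constant is a homotopy through Fredholm operators. Afterwards the
operator has an arbitrarily large lower bound off a compact neighborhood of
the zero set of the potential. By the relative index theorem \cite{Bunke},
the index is unchanged if the data are replaced outside such a neighborhood
by other data with this property. It is also invariant under compactly
supported deformations.

Up to one sign, the potential is homotopic to the projection
$S^1\times\R^{n-1}\to\R^{n-1}$ through maps with zeros in a fixed compact
set. We may therefore compute with the flat metric and the potential
$\sum_{k<n}x_k\hat c_k$. The left invariant framing is homotopic to the
coordinate framing, so spinors are periodic along $S^1$. The operator is
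then the graded sum of $d+d^*$ on $S^1$ and the Witten oscillator on
$\R^{n-1}$. Its even kernel is spanned by the Gaussian.
\end{proof}

Fix a continuous odd function $h$ with $0<h\le1$ on $(0,\infty)$ and $h=1$
on $[\kappa/2,\infty)$. On even real spinors put
$$
 \cU=-\exp\bigl(\pi\hat c_nh(\cB)\bigr).
$$
This operator is orthogonal, and $\cU-1$ has finite rank. It equals $-1$ on
$\ker\cB$ and is a sum of plane rotations on the complement. Thus
$\det\cU=-1$. If $U\subset\widehat X$ is measurable and $\|[1_U,\cU]\|$ is
small, we can define
$$
 \ind U=\operatorname{sign}\det\bigl(1+1_U(\cU-1)1_U\bigr)\in\{\pm1\},
$$
because the operator is nearly orthogonal. This sign is stable under small
perturbations in norm. It is multiplicative for the disjoint union of two
such sets, since the off-diagonal blocks are small. Subsets of $X$ are
identified with their preimages in $\widehat X$.

\begin{lemma}\label{lem:commute}
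Let $U=U_j\subset X$ be such that $1_U$ preserves $\Pi\sH$ and commutes with
$A$ there, for every sequence of characters. Then $\|[1_U,\cU]\|\to0$. For
large $j$, the sign $\ind U$ depends only on the action of $1_U$ on these
spaces.
\end{lemma}

\begin{proof}
We have $\|\cB_0v\|=\|(A+ia)e^{-i\pi\hat c_1/4}v\|$. Fix a sequence of
characters. Since $|a|\ge\frac14$ near $t=\pm\infty$, the spectral subspace
$\{|\cB_0|<3\kappa\}$ of the ultraproduct lies in $\sH$. By
Lemma~\ref{lem:invertible} it lies in $\Pi\sH$. Hence
$\|[1_U,f(\cB_0)]\|\to0$ for every $f\in C_c(-3\kappa,3\kappa)$, uniformly
over $\T$. Fourier decomposition gives the same conclusion on $\widehat X$.

Let $\mathscr E$ be the corresponding spectral subspace in the ultraproduct
over $\widehat X$. By the choice of $\ell_j$, the operator
$\sum\nu_k\hat c_{k+1}$ anticommutes with $\cB_0$ on $\sH$. Thus $\mathscr E$
reduces $\cB$ and $1_U$, and these operators commute on $\mathscr E$. On
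$\mathscr E^\perp$ we have $|\cB|\ge2\kappa$, so that $\cU=1$ there. Both
assertions follow.
\end{proof}

\subsection{An ergodic mode with odd index}

The number of ergodic pieces need not be bounded in $j$. We therefore need a
class of sets in which errors do not accumulate when pieces are removed.

For $U\subset X$, define a Hermitian operator $T_U$ on $\cN$ by
$\ip{T_U\phi}{\phi'}_{[0,1]}=\ip{1_U\phi}{\phi'}_{[0,1]}$. Let $s_j\to\infty$
so slowly that $s_j\|r\nabla\phi\|^2_{[-s_j,s_j]}\to0$ for all modes, with
$\pm s_j$ regular values of $t$. Let $w_U$, with $0\le w_U\le1$, minimize
$$
 s_j\int_{[-s_j,s_j]}|r\,dw|^2+\int_{[0,1]}(w-1_U)^2 .
$$
Put $w_U=1$ wherever this leaves it undetermined, and set
$U^*=\{w_U>\frac12\}$. Call a set {\it admissible} if it equals $U^*$ for
some $U$ with $\|T_U-T_U^2\|\le\frac1{100}$. In particular, $X$ is
admissible.

\begin{lemma}\label{lem:admissible}
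For every sequence of sets $U$ and every mode $\phi$, the function $w_U$ is
parallel and $T_U\phi=w_U\phi$ in the limit. If
$\|T_U-T_U^2\|\le\frac1{100}$, then $1_{U^*}$ agrees in $L^2(\mu)$ with a
parallel function. In particular, Lemma~\ref{lem:commute} applies to
admissible sets.
\end{lemma}

\begin{proof}
Test the Euler--Lagrange equation with $w_U|\phi|^2$. This gives
$s_j\int|r\,dw_U|^2d\mu\le4$, so $w_U$ is parallel. Testing with $|\phi|^2$
then gives $\int_{[0,1]}(w_U-1_U)\,d\mu\to0$. By Lemma~\ref{lem:flat},
$w_U\phi$ is a limit of elements of $\cN$. Polarization yields
$T_U\phi=w_U\phi$.

Now suppose that $\|T_U-T_U^2\|\le\frac1{100}$. Then
$w_U(1-w_U)\le\frac1{100}$ almost everywhere in the limit, since otherwise a
restriction of $\phi$ would violate this bound. So $1_{U^*}$ agrees with a
fixed Lipschitz function of $w_U$.
\end{proof}

\begin{proposition}\label{prop:atom}
There is an ergodic mode whose set $W$ from Lemma~\ref{lem:set} satisfies
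$\ind W=-1$ for large $j$.
\end{proposition}

\begin{proof}
For admissible $U$, the operator $T_U$ is asymptotically a projection.
Define the rank of $U$ as the number of eigenvalues of $T_U$ above $1/2$.
Since $\ind X=-1$, we can choose for large $j$ an admissible set $U$ of least
rank with $\ind U=-1$. Its rank is positive by Lemma~\ref{lem:commute}.

We first find an ergodic mode carried by $U$. Let $b_j$ be the largest number
$b$ such that some $\phi\in\cN$ with $\|\phi\|_{[0,1]}=1$ has at least half
of this mass on $U\cap\{|\phi|\ge b\}$. It is positive and finite, and we let
$\phi$ attain it. Take a Lipschitz function $\chi$ that vanishes below
$\frac14$ and equals one above $\frac12$. Then $1_U\chi(|\phi|/b_j)$ is a
nonzero element of $\cH(\R)$. Its support contains no idempotent with measure
in $(0,\frac1{100})$. Otherwise the normalized restriction of $\phi$ would be
a mode with almost all its mass on $U\cap\{|\phi|\ge2b_j\}$. So the support
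contains an atom, which gives the required ergodic mode.

Let $W$ be its set. Lemma~\ref{lem:commute} applies to $W$, and
$T_{U\setminus W}$ is asymptotically a projection. Thus $U'=(U\setminus W)^*$
is admissible. By Lemma~\ref{lem:admissible}, $1_U=1_W+1_{U'}$ on $\Pi\sH$.
Hence $U'$ has smaller rank than $U$, and $\ind U=\ind W\cdot\ind U'$.
Minimality gives $\ind U'=1$, so $\ind W=-1$.
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\alpha$ be a connection form on the unit circle bundle of $E$ whose
curvature is $2\pi$ times the area form of the unit square torus. For
$\ell>0$, the metric
$$
 g=ds^2+\frac{s^2}{1+s^2}\,\alpha^2+\ell^2\sqrt{1+s^2}\,g_{T^2}+g_{T^{n-4}}
$$
is smooth and complete on $M_n$. The warped product and O'Neill formulas give
$$
 R_g=\frac{2+(\frac12-2\pi^2\ell^{-4})s^2}{(1+s^2)^2}.
$$
The distance from a fixed point is $s+O(1)$. Taking $\ell$ large proves the
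first assertion.

Suppose that the second assertion fails. By Lemma~\ref{lem:conformal}, $X$
has $\epsilon_j$-critical structures with $\epsilon_j\to0$. Take the ergodic
mode $\phi$ and the set $W$ of Proposition~\ref{prop:atom}. Then take $\zeta$
and $f$ from Proposition~\ref{prop:double}. On $\widehat X$, the section $f$
is a real function, and some deck transformation $\gamma$ satisfies
$f\circ\gamma=-f$. The sign of $f$, chosen equivariantly on its zero set,
divides the preimage of $W$ into two sets $W_+$ and $W_-=\gamma W_+$.

Apply Section~\ref{sec:limit} with $\varpi=\ell^2(\Z^d)$. On $\sH$, the
indicator of $W_\pm$ acts as $\frac12(1\pm f)\Pi_\phi$. It commutes with
$\cB_0$ because $f$ is parallel. As in Lemma~\ref{lem:commute}, it follows
that $\|[1_{W_\pm},\cU]\|\to0$. Moreover, $|\nu\circ\gamma-\nu|\le C/\ell_j$,
so $\|[\gamma,\cU]\|\to0$. Hence $\ind W_+=\ind W_-$ for large $j$, and
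$$
 \ind W=\ind W_+\cdot\ind W_-=1 .
$$
This contradicts Proposition~\ref{prop:atom}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:conj}]
Let $n\ge4$. Assertion (G2) for $\R^2\times T^{n-2}$ requires
$c_n\ge(n-1)/n$. Assertion (G1) for $M_n$ requires
$c_n\le(n-1)/n-\varepsilon_n$. These are incompatible.

Let $n=3$. Assertion (G2) is due to Chen \cite{Chen}. For (G1) we use the
classification of You and Zhang \cite[Theorem~1.5]{YZ}. It states that $M$
is a connected sum, along a countable graph and with locally finite
attaching balls, of manifolds $M^{(1)},M^{(2)},\dots$, each of which is a
spherical space form, $S^2\times S^1$, $\R^3$ or $\R^2\times S^1$. Fix
$0<c<2/3$. Each $M^{(k)}$ has a complete metric and a proper $1$-Lipschitz
function $s\ge k$ with $R>cs^{-2}$. For $\R^2\times S^1$ this is Chen's
example, and the other summands have uniformly positive scalar curvature. We
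may take $s$ constant near each attaching point.

The construction of Gromov and Lawson \cite{GL} forms the connected sums
with arbitrarily small loss of scalar curvature. Its necks can contain
arbitrarily long and thin round cylinders, along which we interpolate the
values of $s$. We obtain a proper $1$-Lipschitz function $s$ on $M$ with
$R>cs^{-2}$. The metric is therefore complete and has
$\mathcal C_\infty\ge c$. Since $c<2/3$ was arbitrary, (G1) follows.
\end{proof}

\end{document}
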